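\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Db}{{\rm D}^b}
\newcommand{\Kbp}{{\rm K}^{b,p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\add}{add}
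\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\pd}{pd}

\title[Algebras with two simple modules]{On derived Picard groups of algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the silting complexes over any algebra with two simple modules, taken up to shift, are the edges of a tree. We deduce that the derived Picard group of such an algebra $\Lambda$ is $(\Pic(\Lambda)\rtimes\ZZ)\times\ZZ$ whenever $\Lambda$ has finite global dimension and odd Loewy length greater than one. If $\Lambda$ is silting-connected, then its derived Picard group is locally virtually free modulo the shift and the identity component. If $\Lambda$ has trivial center and finite global dimension greater than one, then it is not silting-connected.
\end{abstract}

\maketitle

\section{Introduction}

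The derived Picard group $\TrPic(\Lambda)$ of an algebra $\Lambda$ consists of the autoequivalences of its derived category that are given by two-sided tilting complexes. It was introduced in \cite{RZ,Ye1}, where it was also shown that for a local algebra it is the product of the Picard group and the group of shifts. For more than one simple module the known computations concern particular families, such as hereditary algebras \cite{MY}, selfinjective Nakayama algebras \cite{VZ} and preprojective algebras of Dynkin type \cite{Miz}. They rely on a good knowledge of all tilting complexes.

The usual way to get such knowledge is silting mutation \cite{AI}. However, mutation need not be transitive \cite{Dug}, and so it cannot be the basis of a general theory.

Algebras with two simple modules form the first class for which the derived Picard group is not known. This class is large even if the global dimension is required to be finite. It contains derived simple algebras of every global dimension greater than two (see \cite{Hap2,LY}), and many further examples are constructed in \cite{Orl}.

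The case of global dimension two was settled by Volkov in \cite{Vol}. These algebras are the quasi-hereditary algebras $\Lambda^{p,q}$, which depend on two positive integers. He proved that $\TrPic(\Lambda^{p,q})\cong(\Pic(\Lambda^{p,q})\rtimes\ZZ)\times\ZZ$, where the first copy of $\ZZ$ is generated by the Serre functor or by the Ringel duality. His proof starts from a theorem of Dubnov \cite{Dub}, by which a power of the Serre functor takes any tilting complex to a two-term complex. It is specific to the quasi-hereditary case.

In this paper we study arbitrary algebras with two simple modules. We show that basic silting complexes up to shift are the edges of a tree and that tilting complexes form a subtree (Theorem \ref{action}). This tree contains all silting complexes, whether they can be reached by mutations or not. The shape of the subtree is governed by the socle of the algebra (Theorem \ref{trich}). In particular, if the left and the right socle of $\Lambda$ are concentrated at one and the same vertex, then $\TrPic(\Lambda)$ is generated by $\Pic(\Lambda)$, the shift and at most one more element. It follows that
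$$\TrPic(\Lambda)\cong(\Pic(\Lambda)\rtimes\ZZ)\times\ZZ$$
for {\it every} nonsemisimple algebra with two simple modules that has finite global dimension and odd Loewy length (Corollary \ref{odd}). Nothing is assumed here about the relations, and no classification of tilting complexes is needed. The algebras $\Lambda^{p,q}$ have Loewy length three.

In the last section we compare the tree with mutations. We prove that the part of $\TrPic(\Lambda)$ reachable by mutations is locally virtually free modulo the shift and the identity component (Theorem \ref{vfree}). We also prove that a nonhereditary algebra with two simple modules, finite global dimension and trivial center is never silting-connected (Theorem \ref{disc}). We do not determine the vertex stabilizers of the whole tree. Thus, for an algebra of finite global dimension that is derived equivalent only to algebras of even Loewy length, we do not compute the whole derived Picard group.

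Some of our tools have a history. The fact that the extreme terms of a silting complex have no common summand underlies the result on local algebras and is used in \cite{AI,Vol}. Extreme cohomological degrees are followed along sequences of twists or mutations in the faithfulness proofs of \cite{BT,HW}. Groups generated by two spherical twists were described in \cite{Kea,Vol2}. The passage from a nested family of partitions to a tree is due to Dunwoody \cite{Dun}.

\section{Silting complexes and hearts}

Throughout the paper $\kk$ is an algebraically closed field and $D=\Hom_\kk(-,\kk)$. Algebras are basic and finite dimensional over $\kk$. Modules are finitely generated, and they are right modules unless stated otherwise. For an algebra $\Lambda$ we write $\md\Lambda$ for its module category, $\Db_\Lambda$ for its bounded derived category, $\Kbp_\Lambda\subset\Db_\Lambda$ for the subcategory of perfect complexes and $J_\Lambda$ for its radical. To a vertex $i$ correspond the idempotent $e_i$, the projective module $P_i=e_i\Lambda$ and the simple module $S_i$. Differentials have degree one.

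By a {\it heart} in a triangulated category $\cD$ we mean the heart $\cA$ of a bounded $t$-structure $(\cD_\cA^{\le0},\cD_\cA^{\ge0})$ such that $\cA$ is a length category with finitely many simple objects. These objects form a basis of $K_0(\cD)$, and so their number does not depend on $\cA$. The cohomology functors are denoted by $H^i_\cA$. If $X\in\cD_\cA^{\le m}$ and $Y\in\cD_\cA^{\ge n}$, then
\begin{equation}\label{low}
\Hom(X,Y[i])=0\mbox{ for $i<n-m$},\qquad \Hom(X,Y[n-m])\cong\Hom_\cA(H_\cA^mX,H_\cA^nY).
\end{equation}
For two hearts $\cA$ and $\cB$ we set $a(\cA,\cB)=\max\{i\mid \Hom(\cB,\cA[-i])\ne0\}$. By \eqref{low} one has
$$
a(\cA,\cB)=\max\{i\mid H^i_\cA(\cB)\ne0\}=-\min\{i\mid H^i_\cB(\cA)\ne0\}=\min\{i\mid \cD_\cB^{\le0}\subset\cD_\cA^{\le i}\}.
$$
In particular, $a(\cA,\cC)\le a(\cA,\cB)+a(\cB,\cC)$. The number
$$d(\cA,\cB)=a(\cA,\cB)+a(\cB,\cA)$$
is the difference between the highest and the lowest degree in which objects of $\cB$ have cohomology with respect to $\cA$. It vanishes exactly when $\cB$ is a shift of $\cA$. Thus, $d$ is an integer valued metric on the set of hearts up to shift. We denote by $[\cA]$ the class of $\cA$ in this set.

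A complex $T\in\Kbp_\Lambda$ that generates $\Kbp_\Lambda$ as a thick subcategory is {\it silting} if $\Hom(T,T[i])=0$ for $i>0$ and {\it tilting} if this holds for $i\ne0$. By \cite{KY} there is a bijection $T\mapsto\cA_T$ from isomorphism classes of basic silting complexes to hearts in $\Db_\Lambda$ with the following properties, in which we write $T$ instead of $\cA_T$ in the subscripts:
\begin{itemize}
\item $H^i_T(X)=0$ if and only if $\Hom(T,X[i])=0$;
\item $\cD_U^{\le0}\subset\cD_T^{\le0}$ if and only if $\Hom(T,U[i])=0$ for all $i>0$.
\end{itemize}
In particular, $\cA_\Lambda=\md\Lambda$ and $T\in\cD_T^{\le0}$. The complex $T$ is tilting if and only if $T\in\cA_T$, and in this case we call $\cA_T$ a {\it tilting heart}.

We always represent $T$ by a {\it radical} complex of projective modules, i.e. by a complex whose differential has image in the radical. Let $T_n$ and $T_m$, where $n\le m$, be its extreme nonzero terms. Since $\Hom(T,S[-i])=\Hom_\Lambda(T_i,S)$ for a simple module $S$, we get
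\begin{equation}\label{rad}
a(\md\Lambda,\cA_T)=m,\qquad d(\md\Lambda,\cA_T)=m-n.
\end{equation}
If $n<m$, then $T_n$ and $T_m$ have no common nonzero direct summand (see \cite[Section 2]{Vol}).

We will use the following results of \cite{Ric}. If $T$ is a basic tilting complex and $\Gamma=\End(T)$, then there is a complex $X$ of $\Gamma$-$\Lambda$-bimodules such that $F=-\lotimes_\Gamma X:\Db_\Gamma\to\Db_\Lambda$ is an equivalence sending $\Gamma$ to $T$, and hence $\md\Gamma$ to $\cA_T$. Such equivalences are called {\it standard}. They are closed under composition and inversion, and standard autoequivalences modulo isomorphism form the group $\TrPic(\Lambda)$. The stabilizer of $\md\Lambda$ in this group is $\Pic(\Lambda)\cong\Out(\Lambda)$. The inverse of $X$ is isomorphic both to $\RHom_\Gamma(X,\Gamma)$ and to $\RHom_\Lambda(X,\Lambda)$. Applying $D$, we obtain an isomorphism
\begin{equation}\label{comm}
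D\Gamma\lotimes_\Gamma X\cong X\lotimes_\Lambda D\Lambda
\end{equation}
in the derived category of bimodules.

Let $\nu=-\lotimes_\Lambda D\Lambda$. For $T\in\Kbp_\Lambda$ and $Y\in\Db_\Lambda$ one has $\nu T\in\Db_\Lambda$ and $\Hom(Y,\nu T)\cong D\Hom(T,Y)$. The algebra $\Lambda$ is {\it Gorenstein} if $D\Lambda$ has finite projective dimension on both sides. This holds if and only if $\nu\in\TrPic(\Lambda)$ (see \cite{Hap1}), and then $\nu$ is central by \eqref{comm}. If $\Lambda$ has finite global dimension, then it is Gorenstein and its global dimension equals $\pd D\Lambda$.

\section{Hearts with two simple objects}

In this section $\cD$ is any triangulated category that has a heart with exactly two simple objects. We identify isomorphic simple objects. Our first lemma shows that each heart divides all other hearts into two classes.

\begin{lemma}\label{side}
Suppose that $[\cA]\ne[\cB]$, and set $m=a(\cA,\cB)$ and $n=-a(\cB,\cA)$. The two simple objects of $\cA$ can be denoted by $S$ and $S'$ in such a way that, for all $X\in\cB$, every simple quotient of $H^m_\cA(X)$ is $S$ and every simple subobject of $H^n_\cA(X)$ is $S'$.
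\end{lemma}
\begin{proof}
We have $n<m$. For $X,Y\in\cB$ it follows from \eqref{low} that
$$\Hom_\cA(H^m_\cA X,H^n_\cA Y)\cong\Hom(X,Y[n-m])=0.$$
Hence the set of simple quotients of objects of $H^m_\cA(\cB)$ is disjoint from the set of simple subobjects of objects of $H^n_\cA(\cB)$. Both sets are nonempty, and there are only two simple objects.
\end{proof}

We denote the object $S$ by $s(\cA,\cB)$. By \eqref{low} it is the only simple object of $\cA$ with $\Hom(\cB,S[-a(\cA,\cB)])\ne0$. It depends only on $\cA$ and $[\cB]$, and $s(\cA[i],\cB)=s(\cA,\cB)[i]$.

\begin{lemma}\label{detect}
Suppose that $[\cA]\ne[\cB]$, that $X\in\cD_\cB^{\le n}$ and that $H^n_\cB(X)$ has a simple quotient $L\ne s(\cB,\cA)$. Then $\Hom\big(X,s(\cA,\cB)[-n-a(\cA,\cB)]\big)\ne0$.
\end{lemma}
\begin{proof}
Set $S=s(\cA,\cB)$ and $m=a(\cA,\cB)$. Then $S\in\cD_\cB^{\ge-m}$, and $H_\cB^{-m}(S)\ne0$ because $\Hom(\cB,S[-m])\ne0$. Lemma \ref{side}, with the roles of $\cA$ and $\cB$ interchanged, shows that $L$ embeds into $H_\cB^{-m}(S)$. Thus, $\Hom_\cB(H^n_\cB X,H_\cB^{-m}S)\ne0$, and it remains to apply \eqref{low}.
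\end{proof}

Let us say that $\cB$ lies {\it between} $\cA$ and $\cC$ if $[\cB]\ne[\cA]$, $[\cB]\ne[\cC]$ and $s(\cB,\cA)\ne s(\cB,\cC)$.

\begin{lemma}\label{between}
If $\cB$ lies between $\cA$ and $\cC$, then
$$a(\cA,\cC)=a(\cA,\cB)+a(\cB,\cC),\quad d(\cA,\cC)=d(\cA,\cB)+d(\cB,\cC),\quad s(\cA,\cC)=s(\cA,\cB).$$
If moreover $a(\cA,\cB)=a(\cC,\cB)=0$, then $\cD_\cB^{\le0}=\cD_\cA^{\le0}\cap\cD_\cC^{\le0}$.
\end{lemma}
\begin{proof}
Set $m=a(\cA,\cB)$ and $n=a(\cB,\cC)$, and choose $X\in\cC$ with $H^n_\cB(X)\ne0$. This cohomology object has the quotient $s(\cB,\cC)\ne s(\cB,\cA)$. By Lemma \ref{detect} we have $\Hom(X,s(\cA,\cB)[-m-n])\ne0$. Since $a(\cA,\cC)\le m+n$, this gives the first equality. The second one follows by symmetry. Then $s(\cA,\cC)$ is defined, and the same nonzero morphism gives the third equality.

In the last assertion the inclusion $\subset$ is clear. Let $X\notin\cD_\cB^{\le0}$, and let $t>0$ be the highest degree such that $H^t_\cB(X)\ne0$. A simple quotient of $H^t_\cB(X)$ differs from $s(\cB,\cA)$ or from $s(\cB,\cC)$. By Lemma \ref{detect} we have $\Hom(X,\cA[-t])\ne0$ or $\Hom(X,\cC[-t])\ne0$. Thus, $X\notin\cD_\cA^{\le0}\cap\cD_\cC^{\le0}$.
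\end{proof}

We now define a graph $\bS(\cD)$. Its edges are the classes $[\cA]$. The edge $[\cA]$ has two {\it ends}, which are the pairs $(\cA,S)$ with $S$ simple in $\cA$, taken up to simultaneous shift. We call two ends {\it adjacent} if they are equal, or if they have the form $(\cA,s(\cA,\cB))$ and $(\cB,s(\cB,\cA))$, where $[\cA]\ne[\cB]$ and no heart lies between $\cA$ and $\cB$. The vertices of $\bS(\cD)$ are the adjacency classes of ends.

\begin{lemma}\label{tree}
Adjacency is an equivalence relation, and the graph $\bS(\cD)$ is a tree. For $[\cA]\ne[\cB]$, the end of $[\cA]$ nearest to $[\cB]$ is $(\cA,s(\cA,\cB))$.
\end{lemma}
\begin{proof}
Let us check transitivity. Suppose that $(\cB,L)$ is adjacent to $(\cA,S)$ and to $(\cC,S')$ and differs from both. Then $s(\cB,\cA)=L=s(\cB,\cC)$, $S=s(\cA,\cB)$ and $S'=s(\cC,\cB)$. If $[\cA]=[\cC]$, then the ends $(\cA,S)$ and $(\cC,S')$ coincide. Otherwise $s(\cA,\cC)=S$, because $\cA$ does not lie between $\cB$ and $\cC$. In the same way $s(\cC,\cA)=S'$. Suppose that $\cE$ lies between $\cA$ and $\cC$. Then $[\cE]\ne[\cB]$, and $s(\cE,\cB)$ differs from one of $s(\cE,\cA)$ and $s(\cE,\cC)$. So $\cE$ lies between $\cB$ and one of $\cA$ and $\cC$, which is impossible. Thus, $(\cA,S)$ and $(\cC,S')$ are adjacent.

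Two edges with no heart between them have a common vertex. Hence $\bS(\cD)$ is connected, by Lemma \ref{between} and induction on the distance $d$.

The two ends of an edge are not adjacent, and so there are no loops. Let $[\cA_0],\dots,[\cA_r]$, where $r\ge1$, be a path without backtracking. For $0<i<r$ it enters and leaves $[\cA_i]$ through different ends, which means that $s(\cA_i,\cA_{i-1})\ne s(\cA_i,\cA_{i+1})$. Lemma \ref{between} now gives by induction on $i\ge1$ that $d(\cA_0,\cA_i)\ge i$ and $s(\cA_i,\cA_0)=s(\cA_i,\cA_{i-1})$. The inequality shows that there are no cycles, and the equality proves the last assertion.
\end{proof}

Thus, $\cB$ lies between $\cA$ and $\cC$ exactly when $[\cA]$ and $[\cC]$ are on different sides of the edge $[\cB]$. Every triangle autoequivalence of $\cD$ induces an automorphism of $\bS(\cD)$.

From now on all algebras have two simple modules. If $T$ is a silting complex over $\Lambda$ with extreme terms $T_n$ and $T_m$, where $n<m$, then by the previous section
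\begin{equation}\label{type}
s(\md\Lambda,\cA_T)=S_j\iff T_m\in\add P_j\iff T_n\in\add P_{3-j}.
\end{equation}

\begin{lemma}\label{convex}
A heart in $\Db_\Lambda$ that lies between two tilting hearts is tilting.
\end{lemma}
\begin{proof}
Let $\cA_T$ lie between $\cA_U$ and $\cA_V$, where $U$ and $V$ are tilting. After shifting $U$ and $V$ we have $\cD_T^{\le0}=\cD_U^{\le0}\cap\cD_V^{\le0}$ by Lemma \ref{between}. Since $T\in\cD_U^{\le0}$ and $U\in\cA_U$, we get $\Hom(U,\nu T[i])\cong D\Hom(T,U[-i])=0$ for $i>0$. This means that $\nu T\in\cD_U^{\le0}$. Similarly $\nu T\in\cD_V^{\le0}$, and hence $\nu T\in\cD_T^{\le0}$. Then $D\Hom(T,T[-i])\cong\Hom(T,\nu T[i])=0$ for $i>0$.
\end{proof}

We arrive at our first main result.

\begin{theorem}\label{action}
Let $\Lambda$ be an algebra with two simple modules. Basic silting complexes over $\Lambda$, taken up to isomorphism and shift, are the edges of the tree $\bS(\Db_\Lambda)$. Tilting complexes are the edges of a subtree $\bT(\Lambda)$. The group $\TrPic(\Lambda)$ acts on both trees. Its orbits on the edges of $\bT(\Lambda)$ correspond bijectively to the isomorphism classes of algebras derived equivalent to $\Lambda$, and the stabilizer of the edge of a tilting complex $T$ is isomorphic to $\Pic(\End T)\times\ZZ$.
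\end{theorem}
\begin{proof}
The assertions about the trees follow from Lemmas \ref{tree} and \ref{convex}. Two basic tilting complexes have isomorphic endomorphism algebras if and only if a standard autoequivalence takes one of them to the other. A standard equivalence $\Db_{\End T}\to\Db_\Lambda$ sending $\End T$ to $T$ identifies the stabilizer of $[\cA_T]$ with the product of $\Pic(\End T)$ and the group of shifts.
\end{proof}

\section{Derived Picard group}

In this section we relate the tree $\bT(\Lambda)$ to the socles of the algebras that label its edges. For an algebra $\Gamma$ we set
$$\Soc\Gamma=\{z\in\Gamma\mid zJ_\Gamma=J_\Gamma z=0\},\qquad\Sigma(\Gamma)=\{(i,j)\mid e_i(\Soc\Gamma)e_j\ne0\}.$$
Since $J_\Gamma$ is nilpotent, the socle of $\Gamma_\Gamma$ contains $S_j$ if and only if $(i,j)\in\Sigma(\Gamma)$ for some $i$. Similarly, the socle of ${}_\Gamma\Gamma$ contains the simple left module at the vertex $i$ if and only if $(i,j)\in\Sigma(\Gamma)$ for some $j$. There are three possibilities. We call $\Gamma$
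\begin{itemize}
\item {\it anchored} at the vertex $c$ if $\Sigma(\Gamma)=\{(c,c)\}$;
\item {\it balanced} if $\Sigma(\Gamma)=\{(1,1),(2,2)\}$;
\item {\it skew} if $\Sigma(\Gamma)$ contains $(1,2)$ or $(2,1)$.
\end{itemize}
For example, weakly symmetric algebras are balanced. We apply the same words to a tilting heart $\cA_T$ and to its edge according to the type of $\End T$. An anchored heart $\cA$ has a distinguished simple object $S_\cA$, which corresponds to the vertex $c$.

\begin{lemma}\label{leaf}
A skew edge is a leaf of $\bT(\Lambda)$, i.e. all other edges of $\bT(\Lambda)$ are on one side of it.
\end{lemma}
\begin{proof}
We may assume that the edge is $[\md\Lambda]$. Choose $0\ne z\in e_i(\Soc\Lambda)e_j$ with $i\ne j$. Left multiplication by $z$ is a nonzero map $P_j\to P_i$ whose composition on either side with a radical map between projective modules is zero. Let $T$ be a tilting complex with extreme terms $T_n$ and $T_m$, where $n<m$. If $T_m\in\add P_j$, then $T_n\in\add P_i$, and $z$ gives a nonzero map $T_m\to T_n$ that defines a chain map $T\to T[n-m]$. Every homotopy between chain maps $T\to T[n-m]$ is zero for degree reasons. Thus, $\Hom(T,T[n-m])\ne0$, a contradiction. By \eqref{type} we get $s(\md\Lambda,\cA_T)=S_i$.
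\end{proof}

The next lemma compares the socles of two derived equivalent algebras.

\begin{lemma}\label{key}
Let $F:\Db_\Gamma\to\Db_\Lambda$ be a standard equivalence. Suppose that $\cB=F(\md\Gamma)$ is not a shift of $\cA=\md\Lambda$. Define a vertex $x$ of $\Gamma$ and a vertex $y$ of $\Lambda$ by
$$F(S_x)\ne s(\cB,\cA),\qquad S_y=s(\cA,\cB).$$
\begin{enumerate}
\item If $(y,y)\in\Sigma(\Lambda)$, then $(i,x)\in\Sigma(\Gamma)$ for some $i$.
\item If $(x,x)\in\Sigma(\Gamma)$, then $(y,j)\in\Sigma(\Lambda)$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=-\lotimes_\Gamma X$ and $m=a(\cA,\cB)$. By \eqref{rad} the bimodule $H=H^m(X)$ is the highest nonzero cohomology of $X$. By \eqref{type} the right module $H/HJ_\Lambda$ is concentrated at the vertex $y$.

Next, $S_i\otimes_\Gamma H=H^m(FS_i)$. By \eqref{low} this module is nonzero if and only if, for some $M\in\cA$, the space
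$$\Hom(FS_i,M[-m])\cong\Hom_\cB(FS_i,H_\cB^{-m}M)$$
is nonzero. By Lemma \ref{side} this happens only for $i=x$. Thus, the left module $H/J_\Gamma H$ is concentrated at the vertex $x$. Consequently, $H$ has as a quotient the one-dimensional bimodule $\kk_{x,y}$ on which $e_x$ and $e_y$ act identically.

Taking the cohomology of degree $m$ in \eqref{comm}, we get an isomorphism of bimodules
$$D\Gamma\otimes_\Gamma H\cong H\otimes_\Lambda D\Lambda.$$
If $(y,y)\in\Sigma(\Lambda)$, then $D\Lambda$ has the quotient $\kk_{y,y}$. Then the right hand side has the quotient $\kk_{x,y}\otimes_\Lambda\kk_{y,y}=\kk_{x,y}$. Hence $S_x\otimes_\Gamma D\Gamma\otimes_\Gamma H\ne0$, and so $\Hom_\Gamma(S_x,\Gamma)\cong D(S_x\otimes_\Gamma D\Gamma)\ne0$. This proves (1).

If $(x,x)\in\Sigma(\Gamma)$, then the left hand side has the quotient $\kk_{x,y}$. Hence $D\Lambda\otimes_\Lambda DS_y\ne0$, i.e. the simple left module $DS_y$ embeds into $\Lambda$. This proves (2).
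\end{proof}

\begin{corollary}\label{chain}
An anchored algebra is not derived equivalent to a balanced one. The rule
$$[\cA]<[\cB]\iff [\cA]\ne[\cB]\mbox{ and }s(\cA,\cB)=S_\cA$$
defines a linear order with finite intervals on the set of anchored edges of $\bT(\Lambda)$. If $[\cA]<[\cB]<[\cC]$, then $\cB$ lies between $\cA$ and $\cC$.
\end{corollary}
\begin{proof}
We use the notation of Lemma \ref{key}. Let $\Lambda$ be anchored at $c$. If $\Gamma$ is balanced, then part (2) gives $s(\cA,\cB)=S_c$, while part (1) applied to $F^{-1}$ gives $s(\cA,\cB)\ne S_c$. This proves the first assertion.

Now let $\Gamma$ be anchored at $c'$. By part (1) the equality $y=c$ implies $x=c'$, and by part (2) the converse holds. Thus, for any two different anchored edges,
$$s(\cA,\cB)=S_\cA\iff s(\cB,\cA)\ne S_\cB,$$
i.e. exactly one of the relations $[\cA]<[\cB]$ and $[\cB]<[\cA]$ holds. Suppose that $[\cA]<[\cB]<[\cC]$. Then $s(\cB,\cA)\ne S_\cB=s(\cB,\cC)$, and so $\cB$ lies between $\cA$ and $\cC$. By Lemma \ref{between} we have $[\cA]<[\cC]$ and $d(\cA,\cB)<d(\cA,\cC)$. This gives transitivity and the finiteness of intervals.
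\end{proof}

We can now prove our second main result.

\begin{theorem}\label{trich}
For an algebra $\Lambda$ with two simple modules exactly one of the following cases occurs.
\begin{enumerate}
\item $\Lambda$ is derived equivalent to an anchored algebra $\Gamma$. Then the anchored edges form a finite or infinite path, all other edges of $\bT(\Lambda)$ are leaves attached to this path, and
$$\TrPic(\Lambda)\cong\Pic(\Gamma)\times\ZZ\quad\mbox{or}\quad\TrPic(\Lambda)\cong(\Pic(\Gamma)\rtimes\ZZ)\times\ZZ,$$
where the last factor is generated by the shift.
\item $\Lambda$ is derived equivalent to a balanced algebra. Then the balanced edges form a subtree, and all other edges of $\bT(\Lambda)$ are leaves attached to it.
\item All algebras derived equivalent to $\Lambda$ are skew. Then all edges of $\bT(\Lambda)$ have a common vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{leaf} an edge that lies between two edges of $\bT(\Lambda)$ is anchored or balanced. Together with Corollary \ref{chain} this proves everything except the formulas for the derived Picard group.

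To prove them we may assume that $\Lambda=\Gamma$. Set $\cA=\md\Gamma$. The ordered set of anchored edges is isomorphic to an interval of $\ZZ$, and $\TrPic(\Gamma)$ preserves the order. So this group acts by translations, and we get a homomorphism $t:\TrPic(\Gamma)\to\ZZ$. Its kernel is the stabilizer $\Pic(\Gamma)\times\langle[1]\rangle$ of $[\cA]$. If $t=0$, we are done.

Otherwise choose $\omega$ such that $t(\omega)$ is the positive generator of the image of $t$. For $\sigma\in\Pic(\Gamma)$ and an anchored heart $\cB$ we have $[\sigma\cB]=[\cB]$ and $a(\cA,\sigma\cB)=a(\cA,\cB)$, and hence $\sigma\cB=\cB$. Thus, $\Pic(\Gamma)$ is the kernel of the action on the set of anchored hearts, and so it is a normal subgroup. Since the shift is central, we get $\TrPic(\Gamma)=(\Pic(\Gamma)\rtimes\langle\omega\rangle)\times\langle[1]\rangle$.
\end{proof}

For a Gorenstein algebra the first case can be made more precise. The autoequivalence $\omega$ is then a root of $\nu$ up to an automorphism, as is the Ringel duality in \cite{Vol}.

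\begin{theorem}\label{gor}
Let $\Gamma$ be an anchored Gorenstein algebra and $g=\pd D\Gamma$.
\begin{enumerate}
\item $\TrPic(\Gamma)=(\Pic(\Gamma)\rtimes\langle\omega\rangle)\times\langle[1]\rangle$, where $\omega$ has infinite order, $\omega(\Gamma)$ is a tilting module and $\nu\in\Pic(\Gamma)\omega^r$ for a positive integer $r$ with $g=r\pd\omega(\Gamma)$.
\item If the automorphism of $K_0(\Db_\Gamma)$ induced by $\nu$ is not a proper power in ${\rm GL}_2(\ZZ)$, then $\TrPic(\Gamma)=\Pic(\Gamma)\times\langle\nu\rangle\times\langle[1]\rangle$.
\item Up to isomorphism there are at most $g$ anchored algebras derived equivalent to $\Gamma$, and each of them is the endomorphism algebra of a tilting $\Gamma$-module.
\item If $\Delta$ is derived equivalent to $\Gamma$, then $\pd D\Delta\ge g$, with equality if $\Delta$ is anchored.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\cA=\md\Gamma$. The socle of $\Gamma$ contains only one of the simple modules. So $\Gamma$ is not selfinjective, and $g>0$. The top of $D\Gamma$ belongs to $\add S_\cA$. By \eqref{rad} and \eqref{type} we get
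$$a(\cA,\nu\cA)=0,\qquad d(\cA,\nu\cA)=g,\qquad[\cA]<[\nu\cA].$$
In particular, $t(\nu)>0$ in the notation of the previous proof.

Let $\cB=\cA_T$ be an anchored heart with $[\cA]\le[\cB]\le[\nu\cA]$, shifted in such a way that $a(\cA,\cB)=0$. Then $T$ has no cohomology in positive degrees, and $a(\cB,\nu\cA)=0$ by Lemma \ref{between}. Since $D\Gamma\in\nu\cA$, we get $DH^{-i}(T)\cong\Hom(T,D\Gamma[i])=0$ for $i>0$. Thus, $T$ is a module. The number $d(\cA,\cB)$ increases strictly with $[\cB]$, and so at most $g$ anchored edges satisfy $[\cA]\le[\cB]<[\nu\cA]$. A power of $\nu$ takes any anchored edge to one of them. This proves (3).

Let us normalize $\omega$ by the condition $a(\cA,\omega\cA)=0$, and set $r=t(\nu)/t(\omega)$. Then $\omega(\Gamma)$ is a module by what we have just shown. By Lemma \ref{between} we have $a(\cA,\omega^r\cA)=0$ and $d(\cA,\omega^r\cA)=r\,d(\cA,\omega\cA)=r\pd\omega(\Gamma)$. Hence $\omega^r\cA=\nu\cA$, which proves (1).

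The group $\Pic(\Gamma)$ fixes $S_\cA$, and so it acts trivially on $K_0$. Under the assumption of (2) this forces $r=1$. Then we can take $\omega=\nu$, which is central.

Finally, let $\cB$ be a tilting heart corresponding to $\Delta$. By \eqref{rad} and \eqref{comm} we have $\pd D\Delta=d(\cB,\nu\cB)$. For every $N>0$, Lemma \ref{between} and the triangle inequality give
$$Ng=d(\cA,\nu^N\cA)\le2d(\cA,\cB)+N\,d(\cB,\nu\cB).$$
Hence $g\le\pd D\Delta$. If $\Delta$ is anchored, the opposite inequality holds by symmetry.
\end{proof}

In finite global dimension it is easy to recognize anchored algebras. Recall that the {\it Loewy length} of $\Lambda$ is the least $l$ such that $J_\Lambda^l=0$.

\begin{corollary}\label{odd}
Let $\Lambda$ be a nonsemisimple algebra with two simple modules and of finite global dimension $g$. Then $\Lambda$ is anchored if its Loewy length is odd and skew if it is even. In the first case Theorem \ref{gor} applies to $\Lambda$, and in particular
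$$\TrPic(\Lambda)\cong(\Pic(\Lambda)\rtimes\ZZ)\times\ZZ.$$
\end{corollary}
\begin{proof}
The module $D\Lambda$ is tilting and has projective dimension $g>0$. By \eqref{type} its top is concentrated at one vertex, and the same is true on the other side. Thus, $\Sigma(\Lambda)$ consists of a single pair $(i,j)$. Let $l$ be the Loewy length. The nonzero ideal $J_\Lambda^{l-1}\subset\Soc\Lambda$ is spanned by paths of length $l-1$. The quiver of an algebra of finite global dimension over an algebraically closed field has no loops (see \cite{Igu}). Hence $i=j$ if and only if $l-1$ is even.
\end{proof}

Let us give some examples. The algebra $\Lambda^{p,q}$ has Loewy length $3$ and global dimension $2$. Its Ringel dual $\Lambda^{q,p}$ is the endomorphism algebra of a tilting module of projective dimension one. So the path of anchored edges is a line on which $\Lambda^{p,q}$ and $\Lambda^{q,p}$ alternate. We get $r=1$ for $p\ne q$ and $r=2$ for $p=q$, in agreement with \cite{Vol}.

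The algebras $A_n(\underline x,\underline y)$ of \cite{LY} have nonempty sets of arrows $V_1,\dots,V_n$, where the arrows of $V_i$ go in one direction for odd $i$ and in the opposite direction for even $i$. They are monomial, and a path is nonzero exactly when the indices of its arrows increase. These algebras have finite global dimension and Loewy length $n+1$. Thus, they are anchored for all even $n>0$.

Finally, every algebra $B$ with two simple modules, finite global dimension and even Loewy length is both a subalgebra and a quotient of an algebra to which Corollary \ref{odd} applies. Indeed, let $0\ne z\in e_1(\Soc B)e_2$, which we can arrange by renumbering the vertices. For $q>0$ consider the bimodule $M=Be_2\otimes_\kk S_1^q$. Since $M\otimes_BM=0$, the tensor algebra of $M$ is $\Lambda=B\oplus M$. It is projective as a left $B$-module. For any $\Lambda$-module $Y$ the standard exact sequence
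$$0\to Y\otimes_BM\otimes_B\Lambda\to Y\otimes_B\Lambda\to Y\to0$$
shows that $\pd Y<\infty$. Since $z\otimes S_1^q\subset e_1(\Soc\Lambda)e_1$ and $\Sigma(\Lambda)$ consists of a single pair, $\Lambda$ is anchored and has odd Loewy length.

\section{Two-term silting complexes and mutations}

Let us call two hearts {\it linked} if they can be joined by a finite sequence of hearts in which consecutive members are at distance at most one. We use the same word for edges and for silting complexes. By \eqref{rad} the hearts at distance at most one from $\md\Lambda$ correspond to the shifts of two-term silting complexes.

If $U$ is a left mutation of $T$, irreducible or not, then $\Hom(T,U[i])=0=\Hom(U,T[i+1])$ for $i>0$ (see \cite{AI}). Hence $d(\cA_T,\cA_U)\le1$. The algebra $\Lambda$ is {\it silting-connected} if any two basic silting complexes are related by iterated irreducible mutation. In this case all hearts in $\Db_\Lambda$ are linked.

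\begin{lemma}\label{link}
The edges linked to a given edge form a subtree of $\bS(\Db_\Lambda)$. Two linked edges with a common vertex are at distance at most one. If an autoequivalence $F$ acts trivially on $K_0$ and $d(\cA,F\cA)\le1$, then $[F\cA]=[\cA]$.
\end{lemma}
\begin{proof}
By Lemma \ref{between} two edges at distance one have a common vertex. This gives the first assertion.

Let $d(\cA,\cB)=1$, and shift $\cB$ so that $a(\cA,\cB)=0$. Then $\cD_\cA^{\le-1}\subset\cD_\cB^{\le0}\subset\cD_\cA^{\le0}$. By \cite[Lemma 1.1.2]{Pol} the subcategories $\cT=\cA\cap\cB$ and $\cF=\cA\cap\cB[-1]$ form a torsion pair in $\cA$, and $\cB$ is the corresponding tilt. In particular,
$$\cD_\cB^{\le0}=\{X\in\cD_\cA^{\le0}\mid H^0_\cA(X)\in\cT\}.$$
By Lemma \ref{side} the object $S=s(\cA,\cB)$ lies in $\cT$ and the other simple object $S'$ lies in $\cF$. So $\cB$ contains objects of the classes $[S]$ and $-[S']$ in $K_0$. If $F$ acts trivially on $K_0$, then no shift of $F\cA$ has this property. This gives the last assertion.

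Let $\theta$ be the linear form on $K_0$ given by the length in $\cB$, multiplied by a positive rational number so that $\theta(S')=-1$. It is positive on the nonzero objects of $\cT$ and negative on the nonzero objects of $\cF$. Hence $\cT$ consists of those objects of $\cA$ on all of whose nonzero quotients $\theta$ is positive. Let $\cC$ be another heart with $d(\cA,\cC)=1$, $a(\cA,\cC)=0$ and $s(\cA,\cC)=S$, and define $\cT'$ and $\theta'$ for it in the same way. We may assume that $\theta(S)\le\theta'(S)$. Then $\theta\le\theta'$ on $\cA$, and so $\cT\subset\cT'$. Thus,
$$\cD_\cC^{\le-1}\subset\cD_\cA^{\le-1}\subset\cD_\cB^{\le0}\subset\cD_\cC^{\le0},$$
and $d(\cB,\cC)\le1$. We have shown that the relation $d\le1$ is transitive on the set of edges containing a given vertex $v$.

Now take a shortest sequence linking two edges that contain $v$. Consecutive members of it have a common vertex. If the sequence left the set of edges containing $v$, it would have to return through the same edge, since we are in a tree. So all its members contain $v$, and the second assertion follows from transitivity.
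\end{proof}

We denote by $\bL(\Lambda)$ the subtree of $\bT(\Lambda)$ formed by the tilting edges linked to $[\md\Lambda]$. The elements $F\in\TrPic(\Lambda)$ such that $F(\Lambda)$ is linked to $\Lambda$ form a subgroup $\TrPic^\dagger(\Lambda)$, which acts on $\bL(\Lambda)$.

Let $\Out^0(\Lambda)$ be the identity component of the algebraic group $\Out(\Lambda)$. By \cite{Ye2} it is the identity component of the locally algebraic group $\TrPic(\Lambda)$, and any standard equivalence $\Db_\Gamma\to\Db_\Lambda$ conjugates $\Out^0(\Gamma)$ onto $\Out^0(\Lambda)$. In particular, the subgroup $N=\Out^0(\Lambda)\times\langle[1]\rangle$ is normal.

\begin{theorem}\label{vfree}
Let $\Lambda$ be an algebra with two simple modules. Then $\TrPic(\Lambda)/N$ acts on $\bT(\Lambda)$ with finite edge stabilizers, and every finitely generated subgroup of $\TrPic^\dagger(\Lambda)/N$ has a free subgroup of finite index. If $\Lambda$ is silting-connected, the latter holds for $\TrPic(\Lambda)/N$.
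\end{theorem}
\begin{proof}
Consider an edge of $\bT(\Lambda)$ with the algebra $\Gamma$. The connected group $\Out^0(\Gamma)$ fixes both simple $\Gamma$-modules, and so $N$ fixes the edge together with its ends. By Theorem \ref{action} the stabilizer of the edge in $\TrPic(\Lambda)/N$ is the finite group $\Out(\Gamma)/\Out^0(\Gamma)$.

Let $G_v$ be the stabilizer in $\TrPic^\dagger(\Lambda)$ of a vertex $v$ of $\bL(\Lambda)$, and let $K\subset G_v$ be the kernel of the action on $K_0\cong\ZZ^2$. By Lemma \ref{link} the group $K$ fixes every edge of $\bL(\Lambda)$ containing $v$. Hence $KN/N$ is finite, while $G_v/KN$ embeds into the virtually free group ${\rm PGL}_2(\ZZ)$. An extension with a free quotient splits, and so $G_v/N$ is virtually free.

Now let $H\subset\TrPic^\dagger(\Lambda)/N$ be finitely generated. It acts without inversions on the barycentric subdivision of $\bL(\Lambda)$. By Bass--Serre theory $H$ is the fundamental group of a finite graph of groups whose edge groups are finite and whose vertex groups are virtually free. The vertex groups are finitely generated, because $H$ and the edge groups are. Finitely generated virtually free groups are exactly the fundamental groups of finite graphs of finite groups (see \cite{DD} for these facts). A finite group acting on a tree has a fixed point, and so we can refine our graph of groups to a finite graph of finite groups. Thus, $H$ is virtually free.
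\end{proof}

Our last result shows that in finite global dimension silting-connectedness is a strong restriction.

\begin{theorem}\label{disc}
Let $\Lambda$ be an algebra with two simple modules and of finite global dimension. If $D\Lambda$ is linked to $\Lambda$, then $\Lambda$ is hereditary or is derived equivalent to an anchored algebra. In particular, if $\Lambda$ is not hereditary and its center is $\kk$, then $D\Lambda$ cannot be obtained from $\Lambda$ by mutations, and $\Lambda$ is not silting-connected.
\end{theorem}
\begin{proof}
We may assume that $\Lambda$ is not semisimple. By our assumption $\nu$ acts on the tree $\bL(\Lambda)$. An automorphism of a tree either preserves a line, or preserves an edge, or fixes a vertex.

If $\nu$ preserves a line, then an edge of this line is not skew by Lemma \ref{leaf}. Its algebra has finite global dimension and is not semisimple, and so it is anchored by Corollary \ref{odd}.

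In the other two cases there is an edge $[\cB]$ of $\bL(\Lambda)$ that has a common vertex with $[\nu\cB]$. Let $\Delta$ be its algebra. By Lemma \ref{link} we have $\pd D\Delta=d(\cB,\nu\cB)\le1$, and so $\Delta$ is hereditary. Thus, $\Delta$ is the path algebra of a generalized Kronecker quiver. Such an algebra is the only one in its derived equivalence class (see \cite[Section 5]{Vol}), and hence $\Lambda\cong\Delta$.

Finally, if $\Gamma$ is anchored, then $\Soc\Gamma$ is a nonzero nilpotent ideal contained in the center of $\Gamma$. Since the center is a derived invariant, an algebra with center $\kk$ is not derived equivalent to $\Gamma$.
\end{proof}

For example, none of the algebras $A_n(\underline x,\underline y)$ with odd $n\ge3$ is silting-connected. Indeed, a nonzero path of positive length is determined by the set of its arrows, and so the radical of the center is spanned by cyclic paths. Such a path is central only if it cannot be prolonged in either direction, which means that it starts in $V_1$ and ends in $V_n$. For odd $n$ it then has odd length and is not cyclic. Thus, the center is $\kk$.

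\begin{thebibliography}{99}

\bibitem{AI} T. Aihara, O. Iyama, {\it Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem{BT} C. Brav, H. Thomas, {\it Braid groups and Kleinian singularities}, Math. Ann. 351 (2011), 1005--1017.

\bibitem{DD} W. Dicks, M. J. Dunwoody, {\it Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Dub} D. Dubnov, {\it On derived categories of modules over 2-vertex basic algebras}, Comm. Algebra 28 (2000), 4355--4374.

\bibitem{Dug} A. Dugas, {\it Some algebras that are not silting connected}, arXiv:1906.08348.

\bibitem{Dun} M. J. Dunwoody, {\it Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) 38 (1979), 193--215.

\bibitem{Hap1} D. Happel, {\it On Gorenstein algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991, 389--404.

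\bibitem{Hap2} D. Happel, {\it A family of algebras with two simple modules and Fibonacci projective dimensions}, Arch. Math. 57 (1991), 133--139.

\bibitem{HW} Y. Hirano, M. Wemyss, {\it Faithful actions from hyperplane arrangements}, Geom. Topol. 22 (2018), 3395--3433.

\bibitem{Igu} K. Igusa, {\it Notes on the no loops conjecture}, J. Pure Appl. Algebra 69 (1990), 161--176.

\bibitem{Kea} A. Keating, {\it Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. 7 (2014), 436--474.

\bibitem{KY} S. Koenig, D. Yang, {\it Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem{LY} Q. Liu, D. Yang, {\it Stratifications of algebras with two simple modules}, arXiv:1310.3480.

\bibitem{MY} J. Miyachi, A. Yekutieli, {\it Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001), 341--368.

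\bibitem{Miz} Y. Mizuno, {\it Derived Picard groups of preprojective algebras of Dynkin type}, arXiv:1709.03383.

\bibitem{Orl} D. Orlov, {\it Smooth DG algebras and twisted tensor product}, Russian Math. Surveys 78 (2023), no. 5.

\bibitem{Pol} A. Polishchuk, {\it Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007), 109--134.

\bibitem{Ric} J. Rickard, {\it Derived equivalences as derived functors}, J. London Math. Soc. (2) 43 (1991), 37--48.

\bibitem{RZ} R. Rouquier, A. Zimmermann, {\it Picard groups for derived module categories}, Proc. London Math. Soc. (3) 87 (2003), 197--225.

\bibitem{Vol} Y. Volkov, {\it On the derived category of quasi-hereditary algebras with two simple modules}, arXiv:1812.00351.

\bibitem{Vol2} Y. Volkov, {\it Groups generated by two twists along spherical sequences}, arXiv:1901.10904.

\bibitem{VZ} Y. Volkov, A. Zvonareva, {\it Derived Picard groups of selfinjective Nakayama algebras}, arXiv:1508.01721.

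\bibitem{Ye1} A. Yekutieli, {\it Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. (2) 60 (1999), 723--746.

\bibitem{Ye2} A. Yekutieli, {\it The derived Picard group is a locally algebraic group}, Algebr. Represent. Theory 7 (2004), 53--57.

\end{thebibliography}

\end{document}
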